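\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\too}{\longrightarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Morphisms between moduli spaces]{Morphisms between moduli spaces of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

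\begin{abstract}
Let $X$ and $Y$ be smooth complex projective curves, with $X$ of genus at least $3$. Let $M_r(X)$ be the moduli space of flat ${\rm SL}_r$-connections on $X$, where $r\geq 2$. We prove that every nonconstant algebraic morphism $M_r(X)\to M_r(Y)$ is the pull-back along a map of curves $Y\to X$, up to dualization and twisting by an $r$-torsion line bundle. In particular, such a morphism exists if and only if $Y$ covers $X$. For arbitrary $s$, we prove that a nonconstant morphism $M_r(X)\to M_s(Y)$ preserves the symplectic form up to a nonzero constant, and that it can exist only when $s\geq r$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a curve of genus $g\geq 3$; all curves in this paper are complex, smooth, irreducible and projective. The isomorphisms between moduli spaces of bundles on such curves are well understood. Kouvidakis and Pantev \cite{KP} determined them for vector bundles with fixed determinant, and Hwang and Ramanan \cite{HR} obtained a second proof. Biswas, G\'omez and Mu\~noz \cite{BGM} treated symplectic bundles, and Fringuelli \cite{Fr} treated other structure groups. The conclusion is always that an isomorphism of moduli spaces comes from an isomorphism of curves, together with the evident operations on bundles. Baraglia \cite{Ba} computed the automorphisms of moduli spaces of Higgs bundles, and Biswas and Mu\~noz \cite{BM} proved a Torelli theorem for moduli spaces of logarithmic connections.

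It is natural to ask the same question about all morphisms: does every algebraic map from a moduli space attached to $X$ to the corresponding moduli space attached to another curve $Y$ come from a map $Y\to X$? Farb \cite{Far} has proposed rigidity of this kind as a general principle for maps between moduli spaces. For vector bundles the answer is negative. The nonsplit extensions of $\SO_Y(p)$ by $\SO_Y(-p)$ form a projective space of dimension $g(Y)$ mapping nontrivially to the moduli space of $Y$, and every projective variety of dimension at most $g(Y)$ has a finite map to this projective space.

We show that the answer is positive for flat connections. Let $M_r(X)$ be the moduli space of holomorphic connections of rank $r\geq 2$ on $X$ with trivial determinant. A nonconstant map $\pi:Y\to X$ and a rank one connection $\eta$ on $Y$ with $\eta^{r}$ trivial define two morphisms $M_r(X)\to M_r(Y)$:
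\begin{equation}\label{standard}
E\longmapsto \pi^*E\otimes\eta\, ,\qquad E\longmapsto \pi^*E^\vee\otimes\eta\, .
\end{equation}
Our main result, Theorem \ref{main}, is that \emph{every nonconstant algebraic morphism $M_r(X)\to M_r(Y)$ is one of these}. Nothing is assumed about the genus of $Y$, and the morphism is not required to respect any additional structure. As a consequence, $M_r(X)$ maps nontrivially to $M_r(Y)$ exactly when $Y$ covers $X$, and every nonconstant endomorphism of $M_r(X)$ is an automorphism (Corollary \ref{torelli}).

For a target $M_s(Y)$ of arbitrary rank, we prove that every nonconstant morphism is symplectic up to a nonzero constant (Theorem \ref{symplectic}), and that $s\geq r$ (Proposition \ref{ranks}). When $s>r$ there are further morphisms, such as symmetric powers, and we do not classify them. Nor do we treat other structure groups, or the case $g=2$.

The proofs in \cite{KP}, \cite{HR} and \cite{BGM} recover the Hitchin map from the functions on the cotangent bundle. The space $M_r(X)$ has no nonconstant functions, and the Hitchin map appears only at infinity. Our first step is to show that a morphism grows at most linearly there. For this we use the obstruction to deforming the Hitchin Hamiltonians, which goes back to Hitchin \cite{Hi2}; compare also \cite{BR}. Linear growth forces the morphism to be symplectic, and a symplectic morphism cannot send a general direct sum $E_1\oplus E_2$ to an irreducible connection.

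The second step is to expand the morphism along the locus of direct sums. When the summands are twisted by rank one connections, the Taylor coefficients become homomorphisms between Fourier transforms of holonomic $\mathcal D$-modules on the Jacobian. The linear coefficient produces the map $Y\to X$, and there is no room for two morphisms to differ in higher order. The use of the singular locus to recover a curve goes back to Narasimhan and Ramanan \cite{NR}. The tensor categories that we use are those of Kr\"amer and Weissauer \cite{KW}, \cite{Kr}, and Weissauer \cite{We} applied them to the classical Torelli theorem.

\section{Moduli space of connections}

For a curve $Y$, the points of the quasi-projective scheme $M_r(Y)$ are the isomorphism classes of semisimple connections of rank $r$ with trivial determinant \cite{Si1}. The variety $M_r(X)$ is irreducible and normal \cite{Si1}, \cite{BS}. We write $A_Y$ for the algebraic group of rank one connections on $Y$.

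A $\lambda$-connection is a bundle $E$ with a $\CC$-linear map $D:E\to E\otimes K_Y$ such that $D(ae)=\lambda e\otimes da+aD(e)$. Semistable $\lambda$-connections with trivial determinant have a moduli space $\lambda:\SH_r(Y)\to\mathbb{A}^1$, on which $\CC^*$ acts by scaling $D$. The fiber over $1$ is $M_r(Y)$, and the fiber over $0$ is the moduli space of Higgs bundles \cite{Si2}.

We use semistable reduction in the following form \cite[Theorem A.8]{AHH}. If the moduli point of a semistable object over the fraction field of a discrete valuation ring extends over the ring, then the object extends to a semistable family after a finite extension of the field.

A family of $\lambda$-connections on $Y$ over a smooth variety, with $\lambda$ fixed, defines a $2$-form
$$
\omega(\xi,\xi')=\int_Y {\rm tr}\big(\kappa(\xi)\cup\kappa(\xi')\big)\, ,
$$
where $\kappa$ is the Kodaira--Spencer map. When $\lambda$ varies, the same formula gives a relative form. The construction commutes with base change. The form of a filtered family is the sum of the forms of its graded pieces. The form is multiplied by $c$ when $D$ is replaced by $cD$, and by the degree when the family is pulled back along a map of curves. For $\lambda=1$ it is the closed form of \cite{Go}. By Chern--Weil theory, its class is then a fixed nonzero multiple of $\int_Y{\rm ch}_2(\End E)$.

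\begin{lemma}\label{form}
A morphism $z:T\to M_s(Y)$ from a smooth variety determines a closed $2$-form $z^*\omega$ on $T$, compatibly with all morphisms $T'\to T$ of smooth varieties. There is an ample line bundle $\SL$ on $M_s(Y)$ such that $c_1(z^*\SL)\in H^2(T,\CC)$ is a multiple of $[z^*\omega]$.
\end{lemma}

\begin{proof}
Over a finite Galois extension of $\CC(T)$, the generic value of $z$ is represented by a semisimple connection. Its form is Galois invariant, so it descends to $\CC(T)$. By semistable reduction, after removing a subset of codimension at least two from $T$, the connection extends to a family over a smooth finite cover of $T$. Hence the form is regular on $T$.

Passing to Jordan--H\"older factors does not change the form. Therefore the restriction of $z^*\omega$ to a prime divisor is the form of the restricted map. Blowing up gives the same statement for any subvariety, and compatibility with dominant maps is clear.

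The polarization in the construction of \cite{Si1} is a product of determinants of cohomology on which scalar automorphisms act trivially. By Riemann--Roch, its class on a family with trivial determinant is a multiple of $\int_Y{\rm ch}_2(\End E)$. This proves the last assertion on the finite cover, and so on $T$.
\end{proof}

We also need the familiar fact that Hitchin fibers are isotropic, in a form that applies to every family.

\begin{lemma}\label{isotropic}
The form of a family of Higgs bundles with constant characteristic polynomial is zero.
\end{lemma}

\begin{proof}
Pull back to a cover of $Y$ on which the polynomial splits into linear factors. Over a dense open subset of the parameter space the family then has an invariant full flag. Each graded piece is a family of line bundles with a fixed Higgs field, and the form of such a family vanishes.
\end{proof}

Let $N$ be the moduli space of stable bundles of rank $r\geq 2$ with trivial determinant on $X$. We recall the facts about it that will be used.
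\begin{enumerate}
\item ${\rm Pic}(N)=\ZZ\Theta$ with $\Theta$ ample, and the complement of $N$ in the projective moduli space has codimension at least two \cite{DN}.
\item $H^0(N,\Omega^2_N)=0$. Indeed, the projective moduli space is unirational with canonical singularities, and forms extend to a resolution \cite{GKKP}.
\item $H^0(N,\End T_N)=\CC$, because the tangent sheaf is stable \cite{WW}.
\item Every function on $T^*N$ factors through the Hitchin map $h:T^*N\to\bigoplus_{j=2}^rH^0(K_X^j)$. A general fiber of $h$ is the complement of a subset of codimension at least two in an abelian variety, to which $\Theta$ extends as an ample bundle \cite{Hi1}, \cite{BNR}.
\item The $\lambda$-connections on stable bundles form a vector bundle $\SV$ on $N$, with an exact sequence $0\to\Omega^1_N\to\SV\stackrel{\lambda}{\to}\SO_N\to 0$. The extension class is a nonzero multiple of $c_1(\Theta)$ \cite{Fa}, \cite{BZB}.
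\end{enumerate}
Thus the fiber $\SV_0$ of $\lambda$ is $T^*N$, and $\SV_1$ is a dense open subset of $M_r(X)$. Let $\SV^{(e)}$ be the smooth variety obtained from $\SV$ by the base change $\lambda=t^e$.

\begin{lemma}\label{obstruction}
Let $u$ be a global section of $\SO/(t^{e+1})$ on $\SV^{(e)}$. Then its restriction $\beta$ to $T^*N$ is constant. In particular, every regular function on $\SV_1$ is constant.
\end{lemma}

\begin{proof}
Let $g_{ij}$ be transition functions for $\Theta$. By (5), we may choose local trivializations of $\SV^{(e)}$ that differ by translation by $c\,t^e\,d\log g_{ij}$, with $c\neq 0$. Comparing the coefficients of $t^e$ in the local expressions of $u$, we see that the cocycle $\xi_\beta(\log g_{ij})$ is a coboundary. Here $\xi_\beta$ is the Hamiltonian vector field of $\beta$.

Restrict this to a general Hitchin fiber $P^0$, contained in the abelian variety $P$. By (4), the field $\xi_\beta$ is tangent to $P^0$ and extends to $P$, and $H^1(P,\SO)$ injects into $H^1(P^0,\SO)$. So the contraction of $\xi_\beta$ with $c_1(\Theta)$ vanishes in $H^1(P,\SO)$. As $\Theta$ is ample on $P$, we get $\xi_\beta=0$, and $\beta$ is constant.

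If a function $u$ on $\SV_1$ has degree $k>0$ along the fibers over $N$, then $\lambda^ku(D/\lambda)$ extends to $\SV$ with nonconstant restriction to $\SV_0$. This has just been excluded. So $u$ comes from $N$, and it is constant by (1).
\end{proof}

\section{The Hitchin map at infinity}

In this section $f:M_r(X)\to M_s(Y)$ is a morphism, with $r\geq 2$ and $s$ arbitrary.

Let $\SH^*$ be the complement of the nilpotent Higgs bundles in $\SH_s(Y)$. The geometric quotient $\overline M=\SH^*/\CC^*$ is a projective compactification of $M_s(Y)$ \cite[\S 11]{Si2}, \cite{dCZ}. Its boundary is the $\mathbb Q$-Cartier divisor $B$ defined by $\lambda$. For sufficiently divisible $j$, the polynomials of weight $j$ on the Hitchin base generate $\SO(jB)\vert_B$. Hence $B$ is nef.

Consider the $\CC^*$-invariant morphism
$$
\widetilde f:\SV\setminus\SV_0\too M_s(Y)\, ,\qquad (E,D)\longmapsto f(E,D/\lambda)\, .
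$$
It extends to a map to $\overline M$ at the generic point of $\SV_0$. Let $a\in\mathbb{Q}_{\geq0}$ be the coefficient of $\SV_0$ in $\widetilde f^*B$, and choose $e$ with $ea\in\ZZ$. Then $\lambda^a\cdot\widetilde f$ extends to a map to $\SH^*$ at the generic point of the divisor $t=0$ in $\SV^{(e)}$. By semistable reduction and Abhyankar's lemma, after enlarging $e$ this map comes from a family of $\lambda^a$-connections on an \'etale neighborhood of that point. When $a>0$, we call the restriction of this family to $t=0$ the \emph{limit Higgs bundle}. It is not nilpotent.

\begin{proposition}\label{growth}
We have $a\leq 1$. If $a=1$, then the $j$-th coefficient of the characteristic polynomial of the limit Higgs bundle is $\psi_j\circ h$, for a polynomial map
$$
\psi_j:\bigoplus_{i=2}^rH^0(K_X^i)\too H^0(K_Y^j)
$$
that is weighted homogeneous of degree $j$.
\end{proposition}

\begin{proof}
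Assume that $a>0$. Choose a projective birational morphism $\rho:W\to\SV^{(e)}$, with $W$ smooth, such that $\widetilde f$ extends to $W\to\overline M$. The pull-back $B_W$ of $B$ is nef over $\SV^{(e)}$, and $\rho_*B_W=a\ddiv\lambda$. The negativity lemma gives
\begin{equation}\label{neg}
B_W\leq a\ddiv\lambda\, .
\end{equation}

Let $b$ be a polynomial of weight $j>0$ on the Hitchin base of $Y$. Cover $\overline M$ by affine open sets $U$. On the preimage of $U$ in $\SH^*$, extend $b$ from the fiber $\lambda=0$ to a function of weight $j$. Dividing by $\lambda^j$ gives a function $b_U$ on $U\setminus B$, with poles bounded by $jB$. Two extensions differ by a multiple of $\lambda$, so $b_U-b_{U'}$ has poles bounded by $(j-1)B$.

On the preimage of $U$ in $W$, set $u_U=\lambda^{ja}\,(b_U\circ\widetilde f)$. By \eqref{neg}, the functions $u_U$ are regular, and their differences are divisible by $\lambda^a=t^{ea}$. They define a global section of $\SO_W/(t^{ea})$. Since $R^1\rho_*\SO_W=0$, it descends to a global section of $\SO/(t^{ea})$ on $\SV^{(e)}$.

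The restriction $\beta$ of this section to $T^*N$ is the value of $b$ on the limit Higgs bundle. It is homogeneous of degree $ja>0$, and it is nonzero for some $b$. If $a>1$, then $ea\geq e+1$, which contradicts Lemma \ref{obstruction}. If $a=1$, the last assertion follows from the regularity of $\beta$ and (4).
\end{proof}

\begin{theorem}\label{symplectic}
If $f$ is not constant, then there is a constant $d\neq 0$ such that
$$
(f\circ z)^*\omega=d\cdot z^*\omega
$$
for every morphism $z:T\to M_r(X)$ from a smooth variety.
\end{theorem}

\begin{proof}
Near the generic point of $t=0$, the relative form $\lambda^a\widetilde f^*\omega$ is the form of a family of $\lambda^a$-connections, so it is regular. Since $a\leq 1$, the form $\tau=\lambda\widetilde f^*\omega$ is a regular closed relative $2$-form on $\SV\to\mathbb A^1$, of weight one.

By Cartan's formula, $\tau\vert_{\SV_0}$ is the differential of its contraction with the Euler field. This contraction has weight one and is annihilated by the Euler field. So in cotangent coordinates it is $\sum a_{ij}(x)\,p_i\,dx_j$, and $(a_{ij})$ defines an endomorphism of $T_N$. By (3), this endomorphism is a scalar $d$.

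Let $\Omega$ be the relative form of the tautological local families on $\SV$; on $\SV_0$ it is the canonical symplectic form. Then $(\tau-d\cdot\Omega)/\lambda$ is regular of weight zero. Hence it comes from $N$, and it vanishes by (2). This proves the identity on $\SV_1$, and therefore on a resolution of $M_r(X)$. Every subvariety of $M_r(X)$ is dominated by a subvariety of the resolution, so Lemma \ref{form} gives the identity for all $z$.

Suppose that $d=0$. By Lemma \ref{form}, the restriction of $f^*\SL$ to $\SV_1$ has zero Chern class. It is trivial by (1), because $\SV_1$ is an affine bundle over $N$. Since $\SL$ is ample and $\SV_1$ has only constant functions, $f$ is constant.
\end{proof}

\begin{proposition}\label{ranks}
If $f$ is not constant, then $s\geq r$. If moreover $s\leq r+1$, then a general value of $f$ has an irreducible summand of rank at least $r$.
\end{proposition}

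\begin{proof}
We may assume that $s\leq r+1$. If $a<1$, then $\tau$ vanishes on $\SV_0$, contrary to $d\neq0$. So $a=1$, and the form of the limit Higgs bundle is nondegenerate. Put $\psi=(\psi_2,\ldots,\psi_s)$. By Lemma \ref{isotropic}, the general fibers of $\psi\circ h$ have dimension at most $\dim N$. Thus $\psi$ is generically finite onto its image.

Write $(b_2,\ldots,b_r)$ for a point of the Hitchin base of $X$. For reasons of weight, $b_r$ cannot occur in $\psi_j$ if $j<r$ or $j=r+1$. It follows that $s\geq r$ and that
$$
\psi_r=\ell(b_r)+(\text{terms in } b_2,\ldots,b_{r-1})\, ,
$$
with $\ell$ linear and injective.

Fix general $b_2,\ldots,b_{r-1}$, and let $y$ be the tautological section on the total space of $K_Y$. Away from $y=0$, the spectral curve of the limit has an equation $R(y)+\ell(b_r)=0$. Here $R$ is independent of $b_r$ and has a pole of order $r$ at $y=\infty$. The image of $\ell$ has dimension at least two, so the linear system spanned by it and $R$ maps onto a surface. By Bertini's theorem, the general spectral curve has an irreducible component of degree at least $r$ over $Y$.

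After a finite extension, take a Jordan--H\"older filtration of the generic value of $\widetilde f$. By saturation it induces a filtration of the limit Higgs bundle with the same ranks. One of the graded pieces must have rank at least $r$.
\end{proof}

\section{Direct sums and the minimal nilpotent orbit}

For a vector space $V$, consider the cone
$$
O(V)=\{u\otimes v\in V\otimes V^\vee\,\mid\,\langle v,u\rangle=0\}\subset\End_0V\, .
$$
Away from the vertex it carries the symplectic form $\omega_V=\sum dv_i\wedge du_i$. The functions of degree $k$ on it form the space
$$
\SA_k(V)=(\Sym^kV^\vee\otimes\Sym^kV)\big/\langle v,u\rangle\cdot(\Sym^{k-1}V^\vee\otimes\Sym^{k-1}V)\, .
$$

Let $Y$ have genus at least two. Denote by $S_Y\subset M_r(Y)$ the smooth locally closed locus of sums $E=E_1\oplus E_2$, where $E_1$ is irreducible of rank $r-1$ and $E_1\not\cong E_2$. Put
$$
V=H^1_{\rm dR}(Y,\Hom(E_2,E_1))\, .
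$$
Then $H^1_{\rm dR}(Y,\End_0E)=T_ES_Y\oplus V\oplus V^\vee$. By \cite{GM} and \cite[II, \S 10]{Si1}, the deformation space of $E$ is equivariantly the zero locus of the cup product in this vector space. This is the quadric $\langle v,u\rangle=0$. The automorphisms of $E$ act by $(u,v)\mapsto(cu,c^{-1}v)$.

So the germ of $M_r(Y)$ at $E$ is that of $S_Y\times O(V)$. If $I$ is the ideal of $S_Y$, then $I^k/I^{k+1}$ is the vector bundle with fibers $\SA_k(V)$. The formula of \cite{Go} for $\omega$ is polynomial in the monodromy matrices. Hence, on the deformation space, $\omega$ is the restriction of a holomorphic $2$-form on the ambient vector space, whose value at the origin is the cup product.

\begin{lemma}\label{linear}
Let $f:M_r(X)\to M_r(Y)$ be a nonconstant morphism, and let $d$ be as in Theorem \ref{symplectic}.
\begin{enumerate}
\item[(i)] For every $E\in S_X$, the connection $f(E)$ is reducible.
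\item[(ii)] Suppose that $f(E)\in S_Y$, and let $V$ and $V'$ be the vector spaces attached to $E$ and $f(E)$. The linear map $\Lambda:\End_0V\to\End_0V'$ induced on normal spaces sends $O(V)$ into $O(V')$, and $\Lambda^*\omega_{V'}=d\cdot\omega_V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{ranks}, $Y$ carries an irreducible connection of rank $r$, so its genus is at least two. By continuity, it is enough to treat general $E$. Restrict to the slice $\{E\}\times O(V)$, and pull back by the dilation $x\mapsto\epsilon^2x$, near a general point $x$ of the cone. The form of $M_r(X)$ becomes $\epsilon^2\omega_V+O(\epsilon^3)$. Every function vanishing at $f(E)$ becomes $O(\epsilon^2)$.

If $f(E)$ is irreducible, it is a smooth point, and $f^*\omega=O(\epsilon^4)$. This contradicts Theorem \ref{symplectic} and proves (i).

In (ii), part (i) shows that $f$ maps $S_X$ into $S_Y$ near $E$. So $\Lambda$ is defined and preserves the normal cones. The coordinates along $S_Y$ are $O(\epsilon^2)$. The component in $O(V')$ is $\epsilon^2\Lambda(x)+O(\epsilon^4)$, and it can be written as $u'\otimes v'$ with $u'$ and $v'$ both $O(\epsilon)$. Therefore $f^*\omega=\epsilon^2\Lambda^*\omega_{V'}+O(\epsilon^3)$, and Theorem \ref{symplectic} applies again.
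\end{proof}

\begin{lemma}\label{segre}
Let $\dim V\geq 3$. Let $\Lambda:\End_0V\to\End_0V'$ be a linear map sending $O(V)\setminus\{0\}$ into $O(V')\setminus\{0\}$, with $\Lambda^*\omega_{V'}\neq0$. After possibly exchanging $V'$ and $V'^\vee$, there are linear maps $P:V\to V'$ and $Q:V^\vee\to V'^\vee$ such that
$$
\Lambda(u\otimes v)=Pu\otimes Qv\, ,
$$
and $Q^tP$ is a nonzero scalar.
\end{lemma}

\begin{proof}
The projectivization of $O(V)$ is the incidence divisor in $\PP(V)\times\PP(V^\vee)$, and its Picard group is $\ZZ^2$. The map $\Lambda$ defines a morphism from it to $\PP(V')\times\PP(V'^\vee)$. The two hyperplane bundles pull back to globally generated bundles with product $\SO(1,1)$.

If one of them is trivial, then one factor of $\Lambda(u\otimes v)$ has constant direction, and $\Lambda^*\omega_{V'}=0$. So they are $\SO(1,0)$ and $\SO(0,1)$, in some order, and their sections give $P$ and $Q$. The bilinear form $\langle Qv,Pu\rangle$ vanishes whenever $\langle v,u\rangle$ does. Hence $Q^tP$ is a scalar $c$. Finally $\Lambda^*\omega_{V'}=c\,\omega_V$, so $c\neq0$.
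\end{proof}

\section{Fourier transform}

Let $\iota:X\to J$ be an Abel--Jacobi map. If $X$ is hyperelliptic, we denote its involution by $\sigma$ and base $\iota$ at a Weierstrass point. We identify $A=A_X$ with the group of rank one connections on $J$. The Fourier transform of Laumon and Rothstein \cite{La}, \cite{Ro} is an equivalence
$$
\Phi:D^b_{\rm coh}(\mathcal D_J)\too D^b_{\rm coh}(\SO_A)
$$
that takes convolution to tensor product. The derived fiber of $\Phi(\mathcal M)$ at $L$ is the de Rham cohomology of $\mathcal M\otimes L$, placed in degrees $-g,\ldots,g$. We write $\delta_t$ for the simple module supported at $t\in J$. Since $\Phi(\delta_0)=\SO_A$, all functions on $A$ are constant.

Let $\varphi:Y\to J$ be a map from a curve such that $\varphi^*:A\to A_Y$ has finite kernel, and let $G$ be an irreducible connection on $Y$. Outside a finite subset of $A$,
$$
V(\varphi,G):=\Phi(\varphi_+G)
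$$
is a vector bundle with fibers $H^1_{\rm dR}(Y,G\otimes\varphi^*L)$. Its dual is $V(-\varphi,G^\vee)$. Fix finitely many such bundles, defined on the complement $U$ of a finite set. Let $\SC$ be the full subcategory of vector bundles on $U$ that they generate under sums, tensor products, duals and direct summands.

\begin{lemma}\label{category}
Every object of $\SC$ is $\Phi(\mathcal M)\vert_U$ for a semisimple regular holonomic module $\mathcal M$, all of whose simple summands have nonzero transform on $U$. For two such modules,
$$
\Hom(\mathcal M,\mathcal M')=\Hom_U(\Phi(\mathcal M),\Phi(\mathcal M'))\, .
$$
In particular, $\SC$ is a semisimple Tannakian category.
\end{lemma}

\begin{proof}
A tensor product of generators is the transform of the direct image of a semisimple connection on a product of curves. By the decomposition theorem \cite{Sa}, this direct image is a sum of shifts of simple modules. The transform of each simple module is generically concentrated in degree zero \cite{KW}. So the summands with nonzero shift contribute nothing on $U$.

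Let $\mathcal M$ and $\mathcal M'$ be simple summands that do contribute. They are not rank one connections on $J$, so the fibers of their transforms lie in degrees $1-g,\ldots,g-1$. The fibers of $R\mathcal Hom(\Phi(\mathcal M),\Phi(\mathcal M'))$ then lie in degrees at least $2-2g$. As $\dim A=2g$, the local cohomology of this complex at a point lies in degrees at least $2$. Hence restriction to $U$ does not change $\Hom$. This proves the formula, and the statement about direct summands follows from it.
\end{proof}

By the \emph{support} of an object of $\SC$ we mean the support of the corresponding module in $J$. We use three known results.
\begin{enumerate}
\item[(a)] An object of rank one is $\Phi(\delta_t)$ for some $t\in J$ \cite{KW}.
\item[(b)] Let $\alpha\in H^0(K_X)=H^0(\Omega^1_J)$ be very general. The fiber over $\alpha$ of the characteristic cycle is an effective $0$-cycle on the support. It defines a homomorphism of $\lambda$-rings from the Grothendieck ring of $\SC$ to the group ring $\ZZ[J]$ \cite{Kr}.
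\item[(c)] (Larsen's alternative \cite{Ka}.) Let $H\subset{\rm GL}(V)$ be reductive and infinite modulo scalars. If $\dim\End_H(\End V)=2$, then $H\supset{\rm SL}(V)$. If $H\subset\Sp(V)$, $\dim V\geq4$ and $\dim\End_H(\End V)=3$, then $H=\Sp(V)$.
\end{enumerate}

Fix $n\geq1$, and let $Z=n(X-X)\subset J$ be the image of the difference surface under multiplication by $n$. Let $F$ be an irreducible connection on $X$. If $X$ is hyperelliptic, we assume that either $\sigma^*F\not\cong F^\vee$, or $F$ is trivial of rank one. We call the latter the \emph{exceptional case}. For trivial $F$, the first part of the next proposition is due to Kr\"amer and Weissauer.

\begin{proposition}\label{tannaka}
Suppose that $V=V(n\iota,F)$ belongs to $\SC$.
\begin{enumerate}
\item[(i)] The Tannaka group of $V$ contains ${\rm SL}(V)$, except in the exceptional case, where it is $\Sp(V)$.
\item[(ii)] For $k\geq1$, the bundle $\SA_k(V)$ has no trivial summand. For $k\geq 2$, it has no nonzero summand with support contained in $Z$.
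\end{enumerate}
\end{proposition}

\begin{proof}
The bundle $V$ has rank $(2g-2)\,{\rm rk}\,F\geq4$. Its cycle in (b) consists of the points $n\iota(x)$, for $x$ a zero of $\alpha$, each with multiplicity ${\rm rk}\,F$. Since $g\geq3$, a very general pair $(x,y)\in X\times X$ occurs among the zeros of a very general $\alpha$. The cycle of $\SA_k(V)$ therefore contains $kn(\iota(x)-\iota(y))$. These points are distinct for different $k$, so the Tannaka group is infinite modulo scalars.

The only singular point of $X-X$ is the origin. Hence no nonzero translation preserves this surface, and $X-X\to Z$ is birational. The map $X\times X\to Z$ contracts only the diagonal. It has degree one, unless $X$ is hyperelliptic. In that case it has degree two, with involution $(x,y)\mapsto(\sigma y,\sigma x)$.

Now $\End V$ is the transform of the direct image of $F\boxtimes F^\vee$ under this semismall map. The direct image is the sum of one copy of $\delta_0$ and an intersection complex on $Z$. Outside the exceptional case this intersection complex is simple, and (c) applies. In the exceptional case it has two nonisomorphic simple summands. Moreover $\bigwedge^2V$ is then the transform of the direct image of the trivial connection on $\Sym^2X$. This contains $\delta_0$, because the hyperelliptic pencil is contracted to the origin. So $V$ is symplectic, and (c) applies again. This proves (i).

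Outside the exceptional case, $\SA_k(V)$ is simple and nontrivial by (i). Suppose that its support lies in $Z$. Then $kZ=Z$. Let $q$ be a power of $k$, and let $\Sigma$ be the stabilizer of $Z$ in $J$. The preimage of $Z$ under multiplication by $q$ has degree $q^{2g-4}\deg Z$. It contains $q^{2g}/|\Sigma[q]|$ distinct translates of $Z$, so $|\Sigma[q]|\geq q^4$. If $k\geq2$, this forces $\dim\Sigma=2$, and $Z$ is an abelian surface. This is impossible, since $Z$ generates $J$.

In the exceptional case, $\SA_k(V)$ is the sum of the irreducible representations of $\Sp(V)$ with highest weights $(k+i,k-i,0,\ldots,0)$, for $0\leq i\leq k$. None of them is trivial. Suppose that one has support in $Z$. By (b), the surface $Z$ contains $n\big((k+i)\iota(x)+(k-i)\iota(y)\big)$ for very general $(x,y)$, and hence for all $(x,y)$. Taking $y=x$ gives
$$
2k\,\iota(x)=\iota(x_1)+\iota(x_2)+\text{constant}\, ,
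$$
where $x_1$ and $x_2$ are algebraic functions of $x$. Differentiate this identity. Any three distinct points of the canonical rational normal curve are linearly independent. So the derivative of the left side is the sum of those terms on the right for which $x_j=x$ or $x_j=\sigma x$. Each such term is $\pm d\iota(x)$. Therefore $2k\leq2$.
\end{proof}

\section{Morphisms between the moduli spaces}

\begin{theorem}\label{main}
Let $X$ and $Y$ be curves, with $X$ of genus at least $3$, and let $r\geq2$. Every nonconstant algebraic morphism
$$
f:M_r(X)\too M_r(Y)
$$
is of the form $E\mapsto\pi^*E\otimes\eta$ or $E\mapsto\pi^*E^\vee\otimes\eta$, where $\pi:Y\to X$ is a nonconstant morphism and $\eta$ is a rank one connection on $Y$ with $\eta^r$ trivial.
\end{theorem}

\begin{proof}
We call the morphisms \eqref{standard} \emph{standard}. By the theorem of de Franchis, there are finitely many of them. We argue by induction on $r$, with $M_1(X)$ a point. Put
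$$
E(F,L)=(F\otimes L)\oplus L^{1-r}\, ,\qquad F\in M_{r-1}(X),\ L\in A\, .
$$
These connections form the closure of $S_X$. For $r\geq3$, call $F$ \emph{good} if its monodromy is Zariski dense in ${\rm SL}_{r-1}$ and, when $X$ is hyperelliptic, $\sigma^*F\not\cong F^\vee$. Good connections are Zariski dense. (The involution $F\mapsto\sigma^*F^\vee$ is not the identity, since the induced involution of the Hitchin base is nontrivial on $H^0(K_X^2)$.) For $r=2$, the trivial connection is good by definition.

Note that any morphism $A\to A_Y$ is a translate of $\varphi^*$ for some $\varphi:Y\to J$. Indeed, it induces a map of Jacobians, which has this form. The remaining difference takes values in $H^0(K_Y)$, so it is constant.

\medskip
\noindent\textbf{Step 1.} \emph{There are an integer $m\geq1$ and a homomorphism $w:A\to A_Y$ with finite kernel such that, for every good $F$,}
\begin{equation}\label{orbit}
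f(E(F,L^m))=\big(G_1\otimes w(L)^{-1}\big)\oplus\big(G_2\otimes w(L)^{r-1}\big)\, .
\end{equation}
\emph{Here $G_1$ and $G_2$ are irreducible, of ranks $r-1$ and $1$, and do not depend on $L$.}

By Lemma \ref{linear}, every $f(E(F,L))$ is reducible. For fixed $F$, the form $\omega$ is nondegenerate on the family $L\mapsto E(F,L)$. By Theorem \ref{symplectic}, the same holds for its image under $f$. So once \eqref{orbit} is proved, the kernel of $w$ is automatically finite.

Let $r=2$. The map $A_Y\to M_2(Y)$, $G\mapsto G\oplus G^{-1}$, is finite. Away from finitely many points, it is an \'etale double cover of its image. The preimage of these points in $A$ is isotropic, so it has codimension at least $g$. The double cover therefore pulls back to a cover that extends to an \'etale double cover of $A$. This becomes trivial after multiplication by $2$. We obtain a lift $A\to A_Y$, which gives \eqref{orbit} with $m=2$.

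Let $r\geq3$. For each $L$, the morphism $F\mapsto f(E(F,L))$ is nonconstant, by Theorem \ref{symplectic}. Proposition \ref{ranks} shows that its general value has an irreducible summand of rank $r-1$. This summand is unique. Since $M_{r-1}(X)\times A$ is normal and the direct sum morphism is finite, we can write
$$
f(E(F,L))=E_1'(F,L)\oplus E_2'(F,L)\, ,
$$
where $E_1'$ and $E_2'$ are morphisms to the moduli spaces of connections of ranks $r-1$ and $1$.

The variety $M_{r-1}(X)$ is unirational and has only constant functions, so $E_2'$ does not depend on $F$. Thus $E'_2=G_2\otimes w(L)$ for a homomorphism $w$. By induction, for each $L$ the morphism $F\mapsto E_1'(F,L)$ is standard up to a constant twist. There are finitely many standard morphisms, and $A$ is irreducible, so the same one works for all $L$. For good $F$, it follows that $E_1'(F,L)$ is irreducible and that its class modulo rank one twists is independent of $L$.

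The connection $E_1'(F,L^{r-1})\otimes w(L)$ also has constant determinant. So it takes only finitely many values, and it is constant. This gives \eqref{orbit} with $m=r-1$.

\medskip
\noindent\textbf{Step 2.} \emph{For every good $F$, there is a standard morphism $f_0$ that agrees with $f$ on the family $E(F,L)$, $L\in A$, and induces the same map on the normal spaces to $S_X$ along this family.}

Put $n=rm$ and $G=\Hom(G_2,G_1)$, and choose $\varphi:Y\to J$ with $\varphi^*L=w(L)^{-r}$. For $L$ in the complement $U$ of a finite set, $E(F,L^m)$ lies in $S_X$ and its image lies in $S_Y$. The vector spaces of Section 4 are the fibers of
$$
V=V(n\iota,F)\, ,\qquad V'=V(\varphi,G)\, .
$$
Let $\SC$ be the category that they generate. Lemma \ref{linear} gives a homomorphism $\Lambda:\End_0V\to\End_0V'$ in $\SC$, with $\Lambda^*\omega_{V'}=d\cdot\omega_V$ on every fiber.

The kernel of $\Lambda$ contains no nonzero point of $O(V)$. Outside the exceptional case this is clear, because $\End_0V$ is simple. In the exceptional case, $\End_0V=\Sym^2V\oplus\bigwedge^2_0V$, and the second summand contains no tensor of rank one. If $\Lambda$ vanished on the first summand, it would factor through $u\otimes v\mapsto u\wedge v$. This map has positive dimensional fibers on $O(V)$, contrary to the nondegeneracy of $\Lambda^*\omega_{V'}$.

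So Lemma \ref{segre} applies on every fiber, and the same alternative holds on all of $U$. Composing $f$ with dualization exchanges $V'$ and $V'^\vee$, so we may assume that $\Lambda=P\otimes Q$. The maps $P$ are unique up to scalars, and they span a line subbundle $R\subset\Hom(V,V')$. It is a direct summand, because $Q^tP$ is a nonzero scalar. By (a), $R=\Phi(\delta_t)$ for some $t\in J$. Thus $P$ is a nonzero homomorphism
$$
V\otimes R=V(t+n\iota,F)\too V(\varphi,G)\, .
$$

No nonzero translation preserves $\iota(X)$, so $t+n\iota$ is birational onto its image. Hence $(t+n\iota)_+F$ is a simple module. By Lemma \ref{category}, it is a summand of $\varphi_+G$. Therefore the two maps have the same image, and
$$
\varphi=(t+n\iota)\circ\pi
$$
for a nonconstant $\pi:Y\to X$. Restricting the two modules to a dense open subset of their support, we find
$$
\Hom(V\otimes R,V')=\Hom(\pi^*F,G)\, .
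$$
The connection $G$ is irreducible and has the same rank as $F$. So $G\cong\pi^*F$, and this space has dimension one.

Now $G\otimes\varphi^*L\cong\pi^*(F\otimes L^n)$. By \eqref{orbit}, $f(E(F,L^m))$ is a twist of $\pi^*E(F,L^m)$ by a rank one connection $\eta$. Determinants are trivial, so $\eta^r$ is trivial, and $\eta$ does not depend on $L$. Let $f_0(E)=\pi^*E\otimes\eta$.

The normal map of $f_0$ is $\Lambda_0=P_0\otimes Q_0$, where $P_0$ and $Q_0$ are given by $\pi^*$ on cohomology. Both $P$ and $P_0$ lie in the one dimensional space above. By duality and semisimplicity, $Q$ and $Q_0$ are also proportional. Thus $\Lambda=c\Lambda_0$ for a constant $c$. Since $f$ and $f_0$ agree on a family on which $\omega\neq0$, they have the same constant $d$. Lemma \ref{linear} gives $c=1$.

\medskip
\noindent\textbf{Step 3.} \emph{The morphism $f$ is standard.}

There are finitely many standard morphisms, so a single $f_0$ works in Step 2 for a Zariski dense set of good $F$. Hence $f=f_0$ on $S_X$. On the dense open subset of $S_X$ that maps into $S_Y$, the two morphisms have the same normal map. We work near this subset. Let $I$ and $I'$ be the ideals of $S_X$ and $S_Y$.

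Suppose that $f\neq f_0$. Since $M_r(X)$ is integral, there is a largest $k\geq1$ such that $f^*-f_0^*$ takes values in $I^k$. Modulo $I^{k+1}$ this difference is a derivation, so it defines a nonzero homomorphism
$$
\Delta:f^*\big(\Omega^1_{M_r(Y)}\vert_{S_Y}\big)\too I^k/I^{k+1}\, .
$$
Choose $F$ in our dense set so that $\Delta$ remains nonzero on the family $U$ of Step 2. There the target of $\Delta$ is $\SA_k(V)$. Its source is described by the exact sequence
$$
I'/I'^2\too\Omega^1_{M_r(Y)}\vert_{S_Y}\too\Omega^1_{S_Y}\too0\, .
$$

The homomorphism $\Delta$ vanishes on $I'/I'^2$. For $k=1$, this is the equality of the normal maps. For $k\geq2$, the pull-back of $I'/I'^2$ is $\End_0V'$. Its support lies in $\varphi(Y)-\varphi(Y)=Z$, so Proposition \ref{tannaka}(ii) gives the vanishing.

Hence $\Delta$ factors through the pull-back of $\Omega^1_{S_Y}$. This bundle is trivial on $U$, because \eqref{orbit} is an orbit for the action that twists the two summands. But $\SA_k(V)$ has no trivial summand, again by Proposition \ref{tannaka}(ii). So $\Delta=0$ on $U$. This contradiction shows that $f=f_0$.
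\end{proof}

\begin{corollary}[Torelli theorem for morphisms]\label{torelli}
Let $X$ and $Y$ be curves, with $X$ of genus at least $3$, and let $r\geq2$.
\begin{enumerate}
\item[(i)] There is a nonconstant morphism $M_r(X)\to M_r(Y)$ if and only if there is a nonconstant morphism $Y\to X$. There are only finitely many such morphisms.
\item[(ii)] Every nonconstant endomorphism of $M_r(X)$ is an automorphism. It is a composition of an automorphism induced from $X$, a twist by an $r$-torsion connection, and possibly dualization.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{main} and the theorem of de Franchis. For (ii), note that a nonconstant map from $X$ to itself is an automorphism.
\end{proof}

\end{document}
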